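\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Laumon Spaces and the Calogero-Sutherland Equation]
{Laumon Spaces and the Calogero-Sutherland Equation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Laumon space $\CM_\gamma$ classifies flags of subsheaves
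$$
\CF_1\subset \dots\subset \CF_{n-1}\subset \CO_{\BP^1}^n,
$$
framed at $\infty$, whose degrees are recorded by an element $\gamma$ of the
negative cone $Q^-$ in the root lattice of $\fsl_n$. The diagonal torus
$T\subset SL_n$ and the group $\BC^*$ of rotations of $\BP^1$ act on it, with
equivariant parameters $a$ and $x$. Integrating the equivariant Chern
polynomials of the tangent bundles produces the series
\begin{equation}\label{def Z}
Z(m)=\sum_{\gamma\in Q^-}e^\gamma\int_{\CM_\gamma}c(\CT\CM_\gamma,mx),
\qquad m\in\BC .
\end{equation}

Braverman related the limit $m\to\infty$ of this series to the quantum Toda
lattice \cite{B1}, and conjectured that the trigonometric Calogero-Sutherland
system plays the same role for finite $m$ \cite{B2}. Negu\c{t} \cite{N1} proved
the conjecture in the form
\begin{equation}\label{main}
Z(m)=Y_{\frac ax,m}\cdot e^{-\frac ax}\cdot
\prod_{\alpha\in R^+}(1-e^{-\alpha})^{-m-1},
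\end{equation}
where $Y_{\la,m}=e^\la+\dots$ is the eigenfunction of the Calogero-Sutherland
hamiltonian $L(m)$ with eigenvalue $(\la,\la)$. We give an elementary proof of
\eqref{main}, for all $n$ and $m$.

The proof in \cite{N1} uses the Verma module structure on the cohomology of
Laumon spaces, the Ringel-Hall algebra, a transversal section of an Ext bundle,
and the theory of traces of intertwiners. Braverman, Finkelberg and Shiraishi
\cite{BFS} obtained a $K$-theoretic version by comparing the fixed point sum with
an explicit eigenfunction of the Macdonald operators. There the eigenvalue
equation comes from the tableau formula for Macdonald polynomials, whose
counterpart in cohomology is Stanley's formula for Jack polynomials \cite{S}.
Noumi and Shiraishi \cite{NS} also derive that equation from Jackson integral
transformations. Affine versions are treated in \cite{N2} by intertwiners and in
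\cite{Nek} by $qq$-characters. For a Mellin-Barnes integral analogous to the
fixed point sum, Kharchev and Khoroshkin \cite{KK1} verify the differential
equation using the Gelfand-Tsetlin formulas for all root vectors and the value of
the Casimir element.

Our argument needs neither representation theory nor symmetric functions, because
it checks the second order equation only asymptotically. Put $\la=\frac ax$ and
\begin{equation}\label{def Psi}
\Psi_\la=e^\la\cdot Z(m)\cdot\prod_{\alpha\in R^+}(1-e^{-\alpha})^{m+1},
\qquad G_\la=\big(L(m)-(\la,\la)\big)\Psi_\la .
\end{equation}
We must show that $G_\la=0$, and we do so in three steps.
\begin{enumerate}
\item The residue theorem for one rational function of one variable gives two
difference equations in $\la$ for $\Psi_\la$. Together they imply that $G_\la$
satisfies the first of them.
\item A count of tangent weights shows that $e^{-\la}G_\la$ tends to zero as
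$\la\to\infty$.
\item A solution of the first difference equation which tends to zero in this way
must vanish, as one sees from the poles of its leading term.
\end{enumerate}

Several ingredients are known. The first difference equation is of rational
Ruijsenaars type. Its derivation from a kernel identity (compare \cite{R}) by
induction on $n$ is the series version of the first order case of \cite{KK2},
which is the earlier work closest to step (1). For Jack polynomials, the two
difference equations become a Pieri rule and the first order case of the binomial
formula \cite{S,Las}. Proving an eigenvalue equation by applying a uniqueness
lemma to its defect is the standard method for Baker-Akhiezer functions
\cite{CV,C}, and it is applied to formal series in \cite[Section 2]{NS}. The
contribution of this paper is the observation that the two difference equations
and two terms of the expansion at infinity already force \eqref{main}.

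Section~\ref{notation} fixes notation, and Section~\ref{laumon} writes $Z(m)$ as a
sum over fixed points. Section~\ref{difference} proves the difference equations.
Section~\ref{infinity} contains the expansion at infinity and the uniqueness
lemma. In Section~\ref{final} we obtain \eqref{main} as Theorem~\ref{theorem}, and
we recover the Toda limit as a corollary.

\section{Notation}
\label{notation}

\subsection{}

Let $w_1,\dots,w_n$ be the standard basis of $\BC^n$, orthonormal for the bilinear
form $(\cdot,\cdot)$. Put
$$
R^+=\{w_j-w_l : j<l\},\qquad \alpha_i=w_i-w_{i+1},\qquad
Q^-=\bigoplus_{i=1}^{n-1}\BZ_{\leq 0}\,\alpha_i .
$$
We write $|\mu|$ for the sum of the coordinates of a vector $\mu$. We set
$z_i=e^{w_i}$ and $\partial_i=\partial/\partial z_i$, so that
$e^\mu=\prod z_i^{\mu_i}$. Functions of the $e^{-\alpha}$, $\alpha\in R^+$, are
always expanded in the ring
$$
S=\BC[[e^{-\alpha_1},\dots,e^{-\alpha_{n-1}}]]=\BC[[z_2/z_1,\dots,z_n/z_{n-1}]].
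$$
The Calogero-Sutherland hamiltonian is
$$
L(m)=\sum_{i=1}^n(z_i\partial_i)^2-V,\qquad
V=2m(m+1)\sum_{\alpha\in R^+}\frac{e^{-\alpha}}{(1-e^{-\alpha})^2}.
$$
For a series $Y=\sum_{\gamma\in Q^-}y_\gamma e^{\la+\gamma}$, the equation
$L(m)Y=(\la,\la)Y$ reads
\begin{equation}\label{recursion}
(2\la+\gamma,\gamma)\,y_\gamma
=2m(m+1)\sum_{\alpha\in R^+}\sum_{r\geq1}r\,y_{\gamma+r\alpha}.
\end{equation}
Over the field $\BC(\la)$ it has exactly one solution with $y_0=1$, denoted by
$Y_{\la,m}$. Each $y_\gamma$ is polynomial in $m$ and rational in the differences
$\la_j-\la_l$. The same is true of the coefficients of $Z(m)$, as we will see in
Section~\ref{laumon}. We may therefore drop the condition $|\la|=0$ coming from
$\fsl_n$, and let $\la$ range over $\BC^n$.

\subsection{}

Until Theorem~\ref{theorem}, we assume that $m\notin\BZ$. The function
$$
g(s)=\frac{\Gamma(s+m+1)}{\Gamma(s+1)\,\Gamma(m+1)}
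$$
vanishes at the negative integers and satisfies
\begin{equation}\label{g}
g(s-1)=\frac{s}{s+m}\,g(s),\qquad\qquad \sum_{r\geq0}g(r)\,q^r=(1-q)^{-m-1}.
\end{equation}
Call $\la$ \emph{generic} if $\la_j-\la_l\notin\BZ+m\BZ$ for $j\neq l$. This
property is preserved by integer shifts and by deleting coordinates. For generic
$\la\in\BC^n$ and $\mu\in(\la_1,\dots,\la_{n-1})+\BZ^{n-1}$, define
$$
K(\la,\mu)=\prod_{j=1}^{n-1}
\frac{\prod_{l=1}^{n}g(\la_l-\mu_j)}{\prod_{l=1}^{n-1}g(\mu_l-\mu_j)},
\qquad\qquad N(\la)=\prod_{j<l}g(\la_l-\la_j).
$$
Both are finite, $N(\la)\neq0$, and $K(\la,\mu)=0$ unless all the integers
$\la_j-\mu_j$ are non-negative.

\section{Fixed Points in Laumon Spaces}
\label{laumon}

\subsection{}

Let $\gamma=-\sum d_i\alpha_i$ and $\CO=\CO_{\BP^1}$. A point of $\CM_\gamma$ is a
flag of sheaves $\CF_1\subset\dots\subset\CF_{n-1}\subset\CF_n=\CO^n$, where
$\CF_i$ has rank $i$ and degree $-d_i$, and is a subbundle near $\infty$ with
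fiber $\langle w_1,\dots,w_i\rangle$ at $\infty$. The vector $w_i$ has weight
$a_i$, and the tangent line to $\BP^1$ at $0$ has weight $x$. We use three
standard facts (see \cite{Lau,BF} for the first two and \cite{CF} for the third).
\begin{itemize}
\item $\CM_\gamma$ is smooth of dimension $2(d_1+\dots+d_{n-1})$.
\item The $T\times\BC^*$-fixed flags are
$\CF_i=\bigoplus_{j\leq i}w_j\cdot\CO(-d_i^j\cdot0)$, where $d=(d_i^j)$ is an
array of integers with $d_j^j\geq d_{j+1}^j\geq\dots\geq d_n^j=0$ and
$\sum_jd_i^j=d_i$.
\item A first order deformation of a flag of subsheaves is a collection of maps
$\CF_i\to\CO^n/\CF_i$ compatible with the inclusions. It preserves the framing if
and only if these maps vanish at $\infty$.
\end{itemize}
The integrals in \eqref{def Z} are defined by localization:
\begin{equation}\label{localization}
\int_{\CM_\gamma}c(\CT\CM_\gamma,mx)=\sum_dW_d,\qquad
W_d=\prod_{\omega}\frac{\omega+mx}{\omega}.
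\end{equation}
Here $d$ runs over the fixed points of $\CM_\gamma$, and $\omega$ over the weights
of $\CT_d\CM_\gamma$.

\begin{proposition}\label{weights}
Put $[s]_r=g(s+r)/g(s)$. For generic $\la=\frac ax$,
$$
W_d=\prod_{i=1}^{n-1}\prod_{j=1}^{i}
\frac{\prod_{l=1}^{i+1}\,[\la_l-\la_j]_{d_i^j-d_{i+1}^l}}
     {\prod_{l=1}^{i}\,[\la_l-\la_j]_{d_i^j-d_i^l}} .
$$
\end{proposition}

\begin{proof}
By the third fact, $\CT_d\CM_\gamma$ is the kernel of an equivariant map
$$
\bigoplus_{i=1}^{n-1}\Hom(\CF_i(\infty),\CO^n/\CF_i)\longrightarrow
\bigoplus_{i=1}^{n-1}\Hom(\CF_i(\infty),\CO^n/\CF_{i+1}).
$$
Since $\CF_i(\infty)$ is a sum of line bundles of degree at most $1$, the right
exact functor $\Ext^1(\CF_i(\infty),-)$ kills $\CO^n$ and all its quotients. Thus
each $\Hom$ above equals $\chi=\Hom-\Ext^1$, and the source minus the target is
the virtual representation
\begin{equation}\label{tangent}
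\sum_{i=1}^{n-1}\Big(\chi(\CF_i(\infty),\CF_{i+1})-\chi(\CF_i(\infty),\CF_i)\Big).
\end{equation}
By Riemann-Roch its dimension is
$\sum_i\big((i+1)d_i-id_{i+1}\big)=2\sum_id_i$, where $d_n=0$. This is the
dimension of the kernel. So the map is onto, and $\CT_d\CM_\gamma$ equals
\eqref{tangent}.

Now split the sheaves into line bundles. The term
$\chi\big(w_j\cdot\CO(\infty-b\cdot0),\,w_l\cdot\CO(-c\cdot0)\big)$ has character
$e^{a_l-a_j}\chi(\CO(r\cdot0-\infty))$, where $r=b-c$. This is
$$
e^{a_l-a_j}\sum_{p=1}^re^{px}\quad\text{if }r\geq0,\qquad\qquad
-e^{a_l-a_j}\sum_{p=r+1}^0e^{px}\quad\text{if }r<0 .
$$
No zero weight occurs, because $r\geq0$ whenever $l=j$. By \eqref{g}, such a term
contributes the factor $[\la_l-\la_j]_r$.
\end{proof}

\subsection{}

The difference equations are easiest to prove for the following multiple of
$Z(m)$:
$$
F_\la(z_1,\dots,z_n)=N(\la)\cdot e^\la\cdot Z(m)\cdot\prod_{j<l}z_j^{-m-1}.
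$$
For $n=1$, this means $F_\la=z_1^{\la_1}$.

Attach to a fixed point $d$ the vectors $\la^{(i)}=(\la_j-d_i^j)_{j\leq i}\in\BC^i$.
They are subject only to the conditions $\la^{(n)}=\la$ and
$\la^{(i+1)}_j-\la^{(i)}_j\in\BZ_{\geq0}$. By Proposition~\ref{weights}, and with
$|\la^{(0)}|=0$,
$$
N(\la)\,W_d=\prod_{i=1}^{n-1}K(\la^{(i+1)},\la^{(i)}),\qquad
e^{\la+\gamma}=\prod_{i=1}^nz_i^{|\la^{(i)}|-|\la^{(i-1)}|}.
$$
Grouping the fixed points according to $\mu=\la^{(n-1)}$, we obtain
\begin{equation}\label{branching}
F_\la=\sum_\mu K(\la,\mu)\,z_n^{|\la|-|\mu|}\,\widetilde F_\mu,\qquad
\widetilde F_\mu=(z_1\cdots z_{n-1})^{-m-1}F_\mu(z_1,\dots,z_{n-1}).
\end{equation}
By the vanishing property of $K$, we may let $\mu$ run over all of
$(\la_1,\dots,\la_{n-1})+\BZ^{n-1}$. Only finitely many $\mu$ contribute to each
power of $z_n$.

\section{The Operators $P_0$ and $P_1$}
\label{difference}

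\subsection{}

We will compute the action on $\Psi_\la$ of the two operators
$$
P_0=\sum_{i=1}^nz_i^{-1},\qquad P_1=\sum_{i=1}^n\partial_i .
$$
Throughout this section $\eps\in\{0,1\}$, and $s^0=1$ for every $s$. For a generic
vector $\la$ of any length, put
$$
B_j(\la)=\prod_{l\neq j}\frac{\la_j-\la_l+m}{\la_j-\la_l}.
$$

\begin{lemma}\label{kernel}
For generic $\la$ and $\mu\in(\la_1,\dots,\la_{n-1})+\BZ^{n-1}$,
\begin{multline*}
\sum_{j=1}^n\la_j^\eps\,B_j(\la)\,K(\la-w_j,\mu)
-\sum_{j=1}^{n-1}(\mu_j-m)^\eps\,B_j(\mu+w_j)\,K(\la,\mu+w_j)\\
=(|\la|-|\mu|)^\eps\,K(\la,\mu).
\end{multline*}
\end{lemma}

\begin{proof}
The first relation in \eqref{g} gives
\begin{align*}
K(\la-w_j,\mu)&=K(\la,\mu)\prod_{l=1}^{n-1}\frac{\la_j-\mu_l}{\la_j-\mu_l+m},\\
B_j(\mu+w_j)\,K(\la,\mu+w_j)&=K(\la,\mu)
\prod_{l=1}^n\frac{\la_l-\mu_j}{\la_l-\mu_j+m}
\prod_{l\neq j}\frac{\mu_l-\mu_j+m}{\mu_l-\mu_j}.
\end{align*}
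In the second line, $B_j(\mu+w_j)$ cancels the change in the factors
$g(\mu_j-\mu_l)$. Consider
$$
\phi(u)=\prod_{l=1}^n\frac{u-\la_l+m}{u-\la_l}\;
\prod_{l=1}^{n-1}\frac{u-\mu_l}{u-\mu_l+m}.
$$
The zeros $\la_j$ and $\mu_j-m$ of its denominator are distinct. By the two
formulas above, the left hand side of the lemma is $K(\la,\mu)/m$ times the sum of
the residues of $u^\eps\phi(u)$ at these points. That sum equals
$m(|\la|-|\mu|)^\eps$, because at infinity
\[
\phi(u)=1+\frac mu+\frac{m(|\la|-|\mu|)}{u^2}+O(u^{-3}).\qedhere
\]
\end{proof}

\subsection{}

We now sum the lemma over $\mu$.

\begin{proposition}\label{pieri}
We have
$$
P_\eps\Psi_\la=\sum_{j=1}^n\la_j^\eps\,C_j(\la)\,\Psi_{\la-w_j},\qquad
C_j(\la)=\prod_{l>j}\left(1-\frac{m(m+1)}{(\la_j-\la_l)(\la_j-\la_l-1)}\right).
$$
\end{proposition}

\begin{proof}
Coefficient by coefficient this is an identity of rational functions, so we may
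take $\la$ generic. We first show by induction on $n$ that
\begin{equation}\label{pieri F}
P_\eps F_\la=\sum_{j=1}^n\la_j^\eps\,B_j(\la)\,F_{\la-w_j}
\qquad\text{for }\eps=0,1 .
\end{equation}
This is clear for $n=1$. Let $P'_\eps$ be the operators in $z_1,\dots,z_{n-1}$.
Moving $P'_1$ past $(z_1\cdots z_{n-1})^{-m-1}$ turns it into $P'_1-(m+1)P'_0$, so
the induction hypothesis gives
$$
P'_\eps\widetilde F_\mu
=\sum_{j=1}^{n-1}(\mu_j-m-1)^\eps\,B_j(\mu)\,\widetilde F_{\mu-w_j}.
$$
Apply $P_\eps=P'_\eps+z_n^{-1}(z_n\partial_n)^\eps$ to \eqref{branching}, and
replace $\mu$ by $\mu+w_j$ in the terms containing $\widetilde F_{\mu-w_j}$. The
result is
\begin{multline*}
P_\eps F_\la=\sum_\mu\Big[(|\la|-|\mu|)^\eps K(\la,\mu)\\
+\sum_{j=1}^{n-1}(\mu_j-m)^\eps B_j(\mu+w_j)K(\la,\mu+w_j)\Big]\,
z_n^{|\la|-|\mu|-1}\widetilde F_\mu .
\end{multline*}
By Lemma~\ref{kernel}, the bracket equals $\sum_j\la_j^\eps B_j(\la)K(\la-w_j,\mu)$.
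Now \eqref{branching} for the vectors $\la-w_j$ yields \eqref{pieri F}.

By definition $N(\la)\Psi_\la=F_\la\cdot\prod_{j<l}(z_j-z_l)^{m+1}$, where
$(z_j-z_l)^{m+1}$ stands for $z_j^{m+1}(1-z_l/z_j)^{m+1}$. Both operators $P_\eps$
commute with multiplication by this product, since the derivation $P_1$ kills each
$z_j-z_l$. Hence the proposition holds with
$C_j(\la)=B_j(\la)N(\la-w_j)/N(\la)$. In this expression the factors with $l<j$
cancel by \eqref{g}. For $l>j$ and $s=\la_j-\la_l$, we are left with
\[
\frac{s+m}{s}\cdot\frac{g(1-s)}{g(-s)}=\frac{(s+m)(s-1-m)}{s(s-1)}
=1-\frac{m(m+1)}{s(s-1)}.\qedhere
\]
\end{proof}

\section{The Expansion at Infinity}
\label{infinity}

\subsection{}

A rational function $f(\la)$ has a Laurent expansion
$f(t\la)=\sum_rt^rf_r(\la)$ at $t=\infty$. The \emph{component} $f_r$ is a
homogeneous rational function of degree $r$, and $f=0$ if all its components
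vanish. We define the components of a series
$f\in\BC(\la)[[e^{-\alpha_1},\dots,e^{-\alpha_{n-1}}]]$ coefficient by
coefficient. Call such a series \emph{admissible} if $f_r=0$ for $r\gg0$ and every
$f_r$ lies in the ring
$$
A=S\big[\la_1,\dots,\la_n,\ (\la,\alpha)^{-1}:\alpha\in R^+\big].
$$

\begin{proposition}\label{expansion}
The series $U=e^{-\la}\Psi_\la$ is admissible. Its components of positive degree
vanish, and
$$
U_0=1,\qquad
U_{-1}=-m(m+1)\sum_{\alpha\in R^+}\frac1{(\la,\alpha)}\cdot
\frac{e^{-\alpha}}{1-e^{-\alpha}} .
$$
\end{proposition}

\begin{proof}
For $\alpha=w_j-w_l\in R^+$, put $\theta_\alpha=d_{l-1}^j-d_l^j$. This identifies
the fixed points of all the $\CM_\gamma$ with arbitrary collections
$(\theta_\alpha)$ of non-negative integers, and $\gamma=-\sum\theta_\alpha\alpha$.

In Proposition~\ref{weights}, the factors with $l=j$ multiply to
$\prod_\alpha g(\theta_\alpha)$. Every other factor is a power series
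$[s]_r=1+mr/s+\dots$ in $1/s$, where $s=\pm(\la,\alpha)$. Fix $j<l$, and add up the
subscripts $r$, counting those in the denominator with a minus sign. The totals
are
\begin{align*}
\sum_{i=l-1}^{n-1}(d_i^j-d_{i+1}^l)-\sum_{i=l}^{n-1}(d_i^j-d_i^l)&=d_{l-1}^j
&&\text{for }s=\la_l-\la_j,\\
\sum_{i=l}^{n-1}(d_i^l-d_{i+1}^j)-\sum_{i=l}^{n-1}(d_i^l-d_i^j)&=d_l^j
&&\text{for }s=\la_j-\la_l .
\end{align*}
Therefore $W_d$ is a power series in the quantities $(\la,\alpha)^{-1}$, beginning
with
$$
W_d=\prod_{\alpha\in R^+}g(\theta_\alpha)\cdot
\left(1-m\sum_{\alpha\in R^+}\frac{\theta_\alpha}{(\la,\alpha)}+\dots\right).
$$
There are finitely many monomials of each degree in these quantities, so $Z(m)$
and $U$ are admissible. To find $U_0$ and $U_{-1}$, multiply by
$e^\gamma=\prod e^{-\theta_\alpha\alpha}$ and sum over each $\theta_\alpha$, using
\[
\sum_{r\geq0}g(r)q^r=(1-q)^{-m-1},\qquad
\sum_{r\geq0}r\,g(r)q^r=\frac{(m+1)q}{1-q}\,(1-q)^{-m-1}.\qedhere
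\]
\end{proof}

\subsection{}

The uniqueness lemma uses only one property of the coefficients $C_j$: all the
components of $C_j-1$ have degree at most $-2$.

\begin{lemma}\label{uniqueness}
Let $f$ be an admissible series with $f_r=0$ for all $r\geq0$. If
\begin{equation}\label{equation f}
\sum_{j=1}^n\frac{z_n}{z_j}\Big(C_j(\la)f(\la-w_j)-f(\la)\Big)=0,
\end{equation}
then $f=0$.
\end{lemma}

\begin{proof}
Otherwise, let $f_r$ be the non-zero component of highest degree. By Taylor's
formula, the component of degree $r-1$ of \eqref{equation f} says that
$$
Df_r=0,\qquad\text{where }
D=\sum_{j=1}^n\frac{z_n}{z_j}\frac{\partial}{\partial\la_j}.
$$
Regard $f_r\in A$ as a rational function of $\la$ over the fraction field of $S$.
It has negative degree, so it is not a polynomial. It therefore has a pole, of
some order $p\geq1$, along one of the hyperplanes $\la_j=\la_l$. But
$D(\la_j-\la_l)=z_n/z_j-z_n/z_l$ is a non-zero scalar, so $Df_r$ has a pole of
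order $p+1$ along that hyperplane. This contradicts $Df_r=0$.
\end{proof}

\section{The Calogero-Sutherland Equation for $Z(m)$}
\label{final}

\subsection{}

We can now prove \eqref{main}.

\begin{theorem}[Negu\c{t}]\label{theorem}
For every $n\geq2$ and every $m\in\BC$,
$$
Z(m)=Y_{\frac ax,m}\cdot e^{-\frac ax}\cdot
\left(\prod_{\alpha\in R^+}\frac1{1-e^{-\alpha}}\right)^{m+1}
$$
as series whose coefficients are rational functions of $\frac ax$.
\end{theorem}

\begin{proof}
By \eqref{recursion} and \eqref{localization}, the coefficients of both sides are
polynomial in $m$, so we may assume $m\notin\BZ$. The series $\Psi_\la$ has highest
term $e^\la$, because $\CM_0$ is a point. It remains to show that the series
$G_\la$ of \eqref{def Psi} vanishes. We will apply Lemma~\ref{uniqueness} to
$$
f=e^{-\la}G_\la=2\sum_{i=1}^n\la_iz_i\partial_iU+L(m)U .
$$
The components of $f$ are $f_r=2\sum_i\la_iz_i\partial_iU_{r-1}+L(m)U_r$. By
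Proposition~\ref{expansion}, they lie in $A$ and vanish for $r>0$. Since
$\sum_i\la_iz_i\partial_i$ multiplies $e^{-\alpha}$ by $-(\la,\alpha)$, we also have
$$
f_0=2m(m+1)\sum_{\alpha\in R^+}\frac{e^{-\alpha}}{(1-e^{-\alpha})^2}-V=0 .
$$

Next, $V$ commutes with $P_0$, and so the Leibniz rule gives
$[L(m),P_0]=P_0-2P_1$. Combining this with Proposition~\ref{pieri}, we get
\begin{align*}
\sum_{j=1}^nC_j(\la)\,G_{\la-w_j}
&=\sum_{j=1}^nC_j(\la)\big(L(m)-(\la,\la)+2\la_j-1\big)\Psi_{\la-w_j}\\
&=\Big(\big(L(m)-(\la,\la)\big)P_0+2P_1-P_0\Big)\Psi_\la=P_0\,G_\la .
\end{align*}
After multiplication by $z_ne^{-\la}$, this is \eqref{equation f}. Hence $f=0$, and
$\Psi_\la=Y_{\la,m}$.
\end{proof}

\subsection{}

As was observed in \cite{N1}, the theorem contains Braverman's result on the Toda
lattice \cite{B1} for $\fsl_n$. One only has to take the top power of $m$.

\begin{corollary}
Let $I_\gamma=\int_{\CM_\gamma}1$. The series
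$\sum_{\gamma\in Q^-}I_\gamma\,e^{\frac ax+\gamma}$ is an eigenfunction of the
quantum Toda hamiltonian
$$
\sum_{i=1}^n(z_i\partial_i)^2-\frac2{x^2}\sum_{i=1}^{n-1}e^{-\alpha_i},
$$
with eigenvalue $(a,a)/x^2$.
\end{corollary}

\begin{proof}
Let $h=d_1+\dots+d_{n-1}$. By \eqref{localization}, the coefficient of $e^\gamma$ in
$Z(m)$ is $(mx)^{2h}I_\gamma$ plus lower powers of $m$. The coefficient of
$e^\gamma$ in $\prod(1-e^{-\alpha})^{m+1}$ has degree at most $h$ in $m$. So by
Theorem~\ref{theorem}, $y_\gamma$ is also $(mx)^{2h}I_\gamma$ plus lower powers of
$m$. The coefficient of $m^{2h}$ in \eqref{recursion} now gives
$(2\la+\gamma,\gamma)I_\gamma=2x^{-2}\sum_iI_{\gamma+\alpha_i}$, which is the
required equation.
\end{proof}

\end{document}
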